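\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\operatorname{wt}}
\allowdisplaybreaks

\title{\huge Multi-Way Relay Networks: General Uplink, Uncomputable Capacity and Undecidable Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multi-way relay network with a general discrete memoryless uplink, and we prove that its capacity is uncomputable. For every fixed number of nodes, and in particular for the two-way relay channel, no algorithm approximates the capacity to within any fixed number of bits. This rules out a computable single-letter characterisation. The result holds with a noiseless downlink, and even when the uplink consists of separate links whose noises are dependent. We also prove that no algorithm decides whether source-channel separation is optimal for two nodes. The proofs use entropic sumset inequalities to turn any code that nearly meets the cut-set bound into a finite action of a free group.
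\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that $L$ nodes wish to exchange data, and that their only connection is a relay. The Relay listens to them over a multiple-access channel, the \emph{uplink}, and speaks to them over a broadcast channel, the \emph{downlink}. Timo, Lechner, Ong and Johnson~\cite{Timo} solved this problem for an \emph{orthogonal} uplink, that is, a product of independent point-to-point channels. They gave single-letter conditions for the reliable exchange of correlated sources, and they showed that source-channel separation is optimal for two nodes.

The problem with a general uplink has remained open, even for two nodes with independent messages. That case is the \emph{two-way relay channel}, the basic model of physical-layer network coding. The Relay may decode the messages, compress its observation~\cite{Rankov}, or decode a function of the messages~\cite{Wilson,Nazer}. These schemes give the capacity for additive channels over finite fields~\cite{Ong}, and they come within a constant gap for Gaussian channels~\cite{Nam,Gunduz}. There are good reasons to hope for a general formula. The uplink and the downlink each have a single-letter capacity region when taken alone, there is no direct link, and every node wants every message.

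We show that there is no such formula, because approximating the capacity is as hard as the halting problem. We also show that the question of whether separation is optimal for two nodes is undecidable.

Other networks are known to resist computation. Li~\cite{Li} proved that the solvability of network coding problems is undecidable. Wydaeghe~\cite{Wydaeghe} proved uncomputability for Gaussian networks with many relays or many users. Closest to our work is a result of Peng, which we know through the account in~\cite[Sec.~1]{Wydaeghe}: no algorithm approximates the capacity of the classical three-node relay channel to within one bit. That channel has a direct link, without which its capacity is elementary. These results do not cover the network studied here, where the difficulty comes entirely from the meeting of two flows at one relay. Our source of undecidability is the theorem on subgroup tests of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV}, which builds on $\mathrm{MIP}^*=\mathrm{RE}$~\cite{Ji}.

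\medskip
\emph{Paper Outline:}
\begin{itemize}
\item {\bf Section~\ref{Sec:Channel}:} We define the capacity and state the uncomputability theorem.
\item {\bf Section~\ref{Sec:Sep}:} We turn to sources, and we state the undecidability theorem for separation.
\item {\bf Section~\ref{Sec:Con}:} We construct the networks. The achievability and converse proofs, and the proof for separation, are in the appendices.
\end{itemize}

\medskip
\emph{Notation:} Logarithms are binary. We write $M_{\sim l}$ for all messages except $M_l$, and $[n]$ for $\{1,\ldots,n\}$. Vectors are multiplied coordinatewise, $\langle\cdot,\cdot\rangle$ is the inner product, and $\wt$ is the Hamming weight. In the appendices, the symbol for a channel variable denotes its whole length-$n$ sequence, and a subscript $t$ selects one channel use.

\section{Channel Coding}\label{Sec:Channel}

\subsection{Setup}

The uplink is a discrete memoryless channel $q(y|x_1,\ldots,x_L)$ with finite alphabets and rational transition probabilities. The downlink is noiseless. It delivers a symbol $U$ from a finite alphabet $\set U$ to every node.

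Node~$l$ holds a message $M_l$. The messages are independent and uniform on a set $\set M$. A \emph{code} with blocklength $n$ consists of an encoder $\set M\to\set X_l^n$ at each node, a map $\set Y^n\to\set U^n$ at the Relay, and a decoder $\set M\times\set U^n\to\set M^L$ at each node. This is the architecture of~\cite{Timo}; in particular, the encoders do not use the downlink. The \emph{rate} is $\frac1n\log|\set M|$, and $P_{\rm e}$ is the probability that some node decodes some message incorrectly.

\begin{definition}
The \emph{capacity} $C$ is the supremum of those $r$ for which, for every $\epsilon>0$, there are codes of arbitrarily large blocklength with rate at least $r$ and $P_{\rm e}\le\epsilon$.
\end{definition}

Each node must learn $L-1$ messages from the downlink, which gives the cut-set bound
\begin{equation*}
C\le\bar C\triangleq\frac{\log|\set U|}{L-1}.
\end{equation*}

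\subsection{Main Result}

\begin{theorem}\label{Thm:Main}
Fix $L\ge2$. There is an algorithm that takes a Turing machine and a positive integer $b$, and outputs an $L$-node network with the following properties.
\begin{enumerate}
\item[(i)] If the machine halts, then $C=\bar C$, and some code has rate $\bar C$ and $P_{\rm e}=0$.
\item[(ii)] If the machine does not halt, then $C\le\bar C-b$.
\end{enumerate}
The uplink can be required to consist of separate links,
\begin{equation}\label{Eq:Links}
Y=\big(f_1(X_1,Z),\ldots,f_L(X_L,Z)\big),
\end{equation}
where the noise $Z$ is independent of the inputs.
\end{theorem}

\begin{corollary}\label{Cor:Approx}
Fix $L\ge2$ and $b\ge1$. No algorithm approximates $C$ to within $b$ bits for every $L$-node network. Moreover, no algorithm lists, for every such network, a sequence of rational upper bounds on $C$ that eventually falls below $C+b$.
\end{corollary}

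\begin{IEEEproof}
An approximation, applied to the networks of Theorem~\ref{Thm:Main} with gap $3b$, would decide halting. Given the lists, use gap $b$. A machine then fails to halt exactly when its list contains a number below $\bar C$. The non-halting machines would be recursively enumerable, and they are not.
\end{IEEEproof}

\subsection{Remarks}

\emph{Single-letter formulas:} An optimisation of mutual informations over finitely many auxiliary variables, with Markov constraints and computable cardinality bounds, can be evaluated to any accuracy. Every inner or outer bound of this kind is therefore wrong by arbitrarily many bits on some two-way relay channel. The same applies to formulas that use any fixed number of letters.

\medskip
\emph{Orthogonality:} The links in~\eqref{Eq:Links} do not interfere with one another. If their noises are independent, then~\cite{Timo} gives the capacity. Independence of the noises is thus the only assumption that we need to drop.

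\medskip
\emph{Deterministic uplinks:} With a deterministic uplink it is optimal for the Relay to hash its observation, as in noisy network coding~\cite{Lim}. The basic uplink of Section~\ref{Sec:Con} is deterministic apart from one biased coin, and the Relay sees the coin.

\medskip
\emph{Scope:} The alphabets in Theorem~\ref{Thm:Main} depend on the machine, so the theorem says nothing about a particular channel such as the Gaussian one. We do not treat encoders that adapt to the downlink. For $L=2$, time sharing on the uplink gives a computable rate of at least $C/2$. We do not know whether any algorithm guarantees a better fraction.

\section{Source-Channel Separation}\label{Sec:Sep}

Now let the nodes observe a discrete memoryless source, one symbol per channel use, and let each node reconstruct the whole source with vanishing block error probability. Theorem~1 of~\cite{Timo} tells us when joint source-channel (JSC) codes can do this over an orthogonal uplink. It has no computable extension to general uplinks. Indeed, take $b=3$ in Theorem~\ref{Thm:Main}, and give the nodes independent uniform sources of $\lfloor\bar C\rfloor-1$ bits. These sources can be exchanged if and only if the machine halts.

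Next consider two nodes and a source with
\begin{equation}\label{Eq:H}
H(W_1|W_2)=H(W_2|W_1)=H_0 .
\end{equation}
In the separate architecture of~\cite[Sec.~III]{Timo}, each node needs a Slepian-Wolf rate of $H_0$, and the channel code is designed for independent messages. Separate coding therefore succeeds if $H_0<C$ and fails if $H_0>C$. It is always optimal when the uplink is orthogonal. The next theorem, proved in Appendix~\ref{App:Sep}, shows that in general one cannot tell when it is optimal.

\begin{theorem}\label{Thm:Sep}
There is an algorithm that takes a Turing machine and outputs a two-node network and a source satisfying~\eqref{Eq:H}, with the following properties. A JSC code of blocklength one exchanges the source without error. If the machine halts, then $H_0<C$. Otherwise $H_0>C$.
\end{theorem}

\section{Network Construction}\label{Sec:Con}

\subsection{Subgroup Tests}

Let $\Lambda$ be a set of $m\ge1$ generators, and let $e$ be the identity of the free group on $\Lambda$. A \emph{test} is a finite subset $\set K$ of this group together with a family $\set D$ of subsets of $\set K$. A \emph{finite action} assigns to each generator a permutation of a nonempty finite set $\Omega$. A point $t\in\Omega$ \emph{passes} the test if
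\begin{equation*}
\{w\in\set K: wt=t\}\in\set D .
\end{equation*}

\begin{lemma}[\cite{BCLV,BCV}]\label{Lem:BCLV}
There is an algorithm that maps a Turing machine to a test and a rational $\lambda\in(0,1]$ such that the following holds. If the machine halts, there is a finite action in which every point passes. Otherwise, in every finite action at most a fraction $1-\lambda$ of the points pass.
\end{lemma}

In~\cite{BCLV} a test is a distribution over finitely many pairs $(\set K,\set D)$. Requiring a point to pass all pairs in its support gives the form above.

\subsection{Views}

Let $\set B$ be a ball of positive radius about $e$, in word length, that contains $\set K$. Choose $d\ge2$ with $|\set K|2^{-d}\le\lambda/2$. A \emph{label} is a pair consisting of a \emph{colour} in $[|\set B|]$ and a \emph{tag} in $\{0,1\}^d$. A \emph{view} $v$ assigns a label $v(w)$ to each $w\in\set B$, subject to
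\begin{equation}\label{Eq:View}
\{w\in\set K: v(w)=v(e)\}\in\set D .
\end{equation}
Think of $v$ as a claim about the labelled neighbourhood of a point. Let $\set V$ be the set of views, and let $\tau(v)$ be the tag in $v(e)$.

We may assume that $\set V$ is nonempty. Otherwise the machine does not halt, by the construction in Appendix~\ref{App:Ach}, and we substitute the test $\set K=\{g,g^2\}$, $\set D=\{\{g\}\}$ for a generator $g$. This test has views, but no point ever passes it.

For $g\in\Lambda$ let $\set B_g=\{w\in\set B: wg\in\set B\}$, which contains $e$. Define
\begin{equation*}
\phi_g(v)=\big(g,(v(wg))_{w\in\set B_g}\big),\quad
\psi_g(v)=\big(g,(v(w))_{w\in\set B_g}\big).
\end{equation*}
If $v$ and $v'$ are truthful views from the points $t$ and $gt$, then $\phi_g(v)=\psi_g(v')$.

Let $\Sigma$ be the set of all pairs consisting of a generator $g$ and a labelling of $\set B_g$. Identify $\Sigma$ with a set of integers for which the ratios $(u_1-u_2)/(u_1-u_3)$, over ordered triples of distinct elements, are all different. These ratios are distinct rational functions, so such a set exists and can be found by search. We regard $\phi(v)=(\phi_g(v))_g$ and $\psi(v)=(\psi_g(v))_g$ as integer vectors of length $m$.

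For each $u\in\Sigma^5$, fix an integer vector $c^u$ that is orthogonal to $u$ and to the all-one vector $\mathbf 1$, but to no element of $\Sigma^5$ outside $\operatorname{span}(u,\mathbf 1)$. A generic rational vector orthogonal to $u$ and $\mathbf 1$ has this property.

\subsection{The Uplink}

Let $\delta\in(0,1)$ be a rational parameter, and put $\sigma=\delta/2$. Choose a prime $p$ that exceeds $|\langle c^u,u'\rangle|$ for all $u,u'\in\Sigma^5$ and satisfies
\begin{equation}\label{Eq:p}
\sigma+\frac{\log|\set V|+d+1}{\log p}\le\delta .
\end{equation}
Let $\set A$ be the abelian group $\{0,1\}^d\times\F_p^m\times\F_p^m$, and put $R=\log|\set A|$. The inputs in one channel use are as follows.
\begin{itemize}
\item Node~1 sends $V\in\set V$ and $E_1,F_1,F_1'\in\F_p^m$.
\item Node~2 sends $A\in\{0,1\}^d$, vectors $E_2,E_2',F_2,F_2'\in\F_p^m$, and $J_3,\ldots,J_L\in\set A$.
\item Node~$l$, for $l\ge3$, sends $X_l\in\set A$.
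\end{itemize}
The channel forms
\begin{align*}
T_0&=\tau(V)\oplus A,\\
T_1&=E_1+E_2,\\
T_2&=F_1+F_2+\phi(V)E_2',\\
T_3&=F_1'+F_2'+\psi(V)E_2,\\
D_l&=X_l+J_l\qquad(3\le l\le L).
\end{align*}
It draws an independent bit $S$ with $\Pr[S=1]=\sigma$, and it outputs $Y=(S,G)$, where
\begin{equation*}
G=(T_0,\ T_1+ST_3,\ T_2,\ D_3,\ldots,D_L)\in\set A^{L-1}.
\end{equation*}
The downlink alphabet is $\set U=\set A^{L-1}$, so $\bar C=R$. For the two-way relay channel, simply ignore the $J_l$ and the $D_l$.

At rate $R$ the downlink has no room to describe the coin, so the Relay must remove the interference $ST_3$ by itself. For this it needs the products $\psi(V)E_2$, whereas the channel supplies the products $\phi(V)E_2'$. The two agree, after a permutation of time, when the views are truthful.

\begin{proposition}[Achievability]\label{Prop:Ach}
If every point of some finite action passes the test, then the network has a code with rate $R$ and $P_{\rm e}=0$.
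\end{proposition}

\begin{proposition}[Converse]\label{Prop:Conv}
From the test, $\lambda$ and $L$ one can compute $\delta$ and $\epsilon>0$ with the following property. If the network has codes of arbitrarily large blocklength with rate at least $R-\epsilon$ and $P_{\rm e}\le\epsilon$, then in some finite action more than a fraction $1-\lambda$ of the points pass.
\end{proposition}

\subsection{Proof of Theorem~\ref{Thm:Main}}

By Lemma~\ref{Lem:BCLV} and the two propositions, the network has a zero-error code of rate $\bar C$ if the machine halts, and it has $C\le\bar C-\epsilon$ otherwise. Let one channel use consist of $j\ge b/\epsilon$ independent uses of this network. Then both $C$ and $\bar C$ are multiplied by $j$, which proves (i) and (ii).

To obtain~\eqref{Eq:Links}, we apply the private simultaneous message protocol of Feige, Kilian and Naor~\cite{Feige} to each of the $j$ copies. Write $G_S(x_1,x_2)\in\set A$ for the first three components of $G$, and identify $\set X_2$ with a cyclic group. Let $Z$ consist of $S$, a uniform $r\in\set X_2$, and uniform pads $K_i$ ($i\in\set X_2$) and $K_l'$ ($l\ge3$) in $\set A$, all independent.
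\begin{itemize}
\item Link~1 outputs $S$ and the table $(G_S(X_1,i-r)+K_i)_{i}$.
\item Link~2 outputs $X_2+r$, the pad $K_{X_2+r}$, and $(J_l-K_l')_{l\ge3}$.
\item Link~$l$, for $l\ge3$, outputs $X_l+K_l'$.
\end{itemize}
These outputs are in one-to-one correspondence with $Y$ together with the table, $X_2+r$ and $(X_l+K_l')_{l}$. The last three are jointly uniform and independent of $S$ and the inputs. The Relay thus sees $Y$ and some private randomness, which cannot reduce the optimal error probability. \hfill$\blacksquare$

\appendices

\section{Proof of Proposition~\ref{Prop:Ach} (Achievability)}\label{App:Ach}

Index the channel uses by the points of $\Omega$, and let $n=|\Omega|$. Join $t$ to $wt$ whenever $w\in\set B$ and $wt\ne t$. This graph has degree less than $|\set B|$, so it has a proper colouring $\mathrm{col}$ with $|\set B|$ colours.

Take $\set M=\set A^n$, and write $M_1=(a,E_1,F_1)$ and $M_2=(A,E_2,F_2)$. Node~1 sends the views
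\begin{equation*}
V_t(w)=\big(\mathrm{col}(wt),\,a_{wt}\big).
\end{equation*}
We have $V_t(w)=V_t(e)$ exactly when $wt=t$, so~\eqref{Eq:View} holds. Moreover, $\tau(V_t)=a_t$ and $\phi_g(V_t)=\psi_g(V_{gt})$.

Let $\Pi$ permute the coordinates of $\F_p^{\Omega\times\Lambda}$ by $(\Pi x)_{gt,g}=x_{t,g}$, so that $\Pi\phi(V)=\psi(V)$. The remaining inputs are
\begin{equation*}
F_1'=\Pi F_1,\quad F_2'=\Pi F_2,\quad E_2'=\Pi^{-1}E_2,
\end{equation*}
together with $J_l=M_2$ and $X_l=M_l$ for $l\ge3$. Then $T_3=\Pi T_2$. The Relay cancels $ST_3$ and broadcasts $(T_0,T_1,T_2,D_3,\ldots,D_L)$.

Either of $M_1$ and $M_2$, together with $(T_0,T_1,T_2)$, determines the other: first find the tags from $T_0$ and the $E$-vector from $T_1$, and then the $F$-vector from $T_2$. Node~$l\ge3$ obtains $M_2$ from $D_l$. Every node therefore learns $M_2$, and hence all messages. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{Prop:Conv} (Converse)}

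\subsubsection{Proof Outline}

We first show that the Relay must determine $T=(T_1,T_2,T_3)$ while learning almost nothing about $V$. Since $p$ is large, we can then condition on $V$ at little cost, and the channel becomes linear. Sumset inequalities show that $\phi(V)$ and $\psi(V)$ have nearly the same joint types across many codewords. A dictatorship test converts this agreement into one permutation for each generator.

\subsubsection{Preliminaries}

Put $N=mn$. The constants in $O(\cdot)$ are computable from the test and $\lambda$. They do not depend on $\delta$, $p$, $n$ or the code. We take $n$ as large as needed.

For finitely supported $X$ and $X'$ in an abelian group, the \emph{Ruzsa distance} is
\begin{equation*}
\rho(X,X')=H(X-X')-\tfrac12H(X)-\tfrac12H(X'),
\end{equation*}
where $X$ and $X'$ are taken to be independent. It is symmetric, and it is at least $\frac12|H(X)-H(X')|$.

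\begin{lemma}[Thm.~1.10, \cite{Tao}]\label{Lem:Ruzsa}
The Ruzsa distance satisfies the triangle inequality, and $\rho(X,-X')\le3\rho(X,X')$.
\end{lemma}

For independent summands, data processing gives the Kaimanovich-Vershik inequality
\begin{equation}\label{Eq:KV}
H\Big(X+\sum_iX_i\Big)-H(X)\le\sum_i\big[H(X+X_i)-H(X)\big].
\end{equation}
We also use the fact that $I(X;X_1,\ldots,X_k)\le\sum_iI(X;X_i)$ when the $X_i$ are conditionally independent given $X$.

\begin{lemma}[Marton~\cite{Marton}]\label{Lem:Marton}
If a subset of $\{0,1\}^k$ has density $\mu>0$, then its mean Hamming distance from a uniform point is at most $\sqrt{(k/2)\ln(1/\mu)}$.
\end{lemma}

For $f:\{0,1\}^k\to\{\pm1\}$, let $\mathsf W^j[f]$ be the sum of the squared Fourier coefficients of degree $j$. If $x$ is uniform and $x'$ is a copy whose bits are flipped independently with probability $(1-\kappa)/2$, then $\E f(x)f(x')=\sum_j\kappa^j\mathsf W^j[f]$.

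\begin{lemma}[Friedgut, Kalai and Naor~\cite{FKN}]\label{Lem:FKN}
There is an absolute constant $c_0$ such that every $f$ differs from some function $\pm(-1)^{x_i}$ with probability at most $c_0(1-\mathsf W^1[f])$.
\end{lemma}

\subsubsection{What the Relay Must Know}

Resampling the coin below is in the spirit of the two-state converse in~\cite{Khisti}.

\begin{lemma}\label{Lem:Relay}
Given the network and a rational $\eta>0$, one can compute $\epsilon>0$ such that every sufficiently long code with rate at least $R-\epsilon$ and $P_{\rm e}\le\epsilon$ satisfies
\begin{enumerate}
\item[(a)] $H(\tau(V))\ge(d-\eta)n$;
\item[(b)] $H(T_1,T_2|M_l)\ge(2-\sigma)N\log p-\eta n$ for $l=1,2$;
\item[(c)] $I(V;T)\le\eta n$;
\item[(d)] $H(T)\le(R+\eta)n$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $M=(M_1,\ldots,M_L)$ and $\epsilon_1=L(R+1)\epsilon$. Both $U$ and $G$ have entropy at most $n(L-1)R$. Fano's inequality gives
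\begin{equation*}
I(M_{\sim l};U|M_l)\ge n(L-1)R-\epsilon_1n .
\end{equation*}
Since $H(U)=I(M_l;U)+I(M_{\sim l};U|M_l)+H(U|M)$, and $S$ is independent of $M$,
\begin{equation}\label{Eq:Small}
I(M_l;U)\le\epsilon_1n,\qquad I(S;M,U)\le H(U|M)\le\epsilon_1n .
\end{equation}
Also $H(U|M_l,S)\ge I(M_{\sim l};U|M_l)$, and $U$ is a function of $(G,S)$. Hence
\begin{align}
H(G|M_l,S)&\ge n(L-1)R-\epsilon_1n,\label{Eq:Full}\\
H(G|U,S)&=H(G|S)-H(U|S)\le\epsilon_1n .\label{Eq:Det}
\end{align}

By~\eqref{Eq:Full}, every collection of components of $G$ has entropy within $\epsilon_1n$ of its maximum, given $(M_l,S)$. Applied to $T_0$ with $l=2$, this gives (a). Applied to $(T_1+ST_3,T_2)$, it gives (b), because $H(ST_3|S)\le\sigma N\log p$. Applied to $D=(D_3,\ldots,D_L)$, it gives
\begin{equation}\label{Eq:D}
H(D|M_1,M_2)=H(D|M_2)\ge n(L-2)R-\epsilon_1n .
\end{equation}

Let $\bar T=(T_0,T,D)$, which is a function of $M$. Given $(M,U)$, draw independent copies $S^1,\ldots,S^k$ from the conditional law of $S$. Let $G^j$ be the output produced by $\bar T$ and $S^j$. At any time when the $k$ coins are not all equal, these outputs and coins determine $\bar T_t$. At other times they determine it once $T_{3,t}$ is supplied. Let $\theta$ be the expected fraction of times at which all $k$ coins are equal. By~\eqref{Eq:Small} and~\eqref{Eq:Det},
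\begin{align*}
H(\bar T|U)&\le I(M;S^1,\ldots,S^k|U)\\
&\qquad+\sum_jH(G^j|U,S^j)+\theta N\log p\\
&\le2k\epsilon_1n+\theta N\log p .
\end{align*}

Put $\sigma_t=\Pr[S_t=1|M,U]$. The bits $S_t$ are independent, so Pinsker's inequality and~\eqref{Eq:Small} give $\sum_t\E(\sigma_t-\sigma)^2\le\epsilon_1n/2$. Treating separately the times with $|\sigma_t-\sigma|>\sigma/2$, we get
\begin{equation*}
\theta\le2(1-\sigma/2)^k+2\epsilon_1/\sigma^2 .
\end{equation*}
Choose $k$ large and then $\epsilon$ small, so that $\epsilon_1\le\eta/2$ and $H(\bar T|U)\le\eta n/2$. Now (c) follows from $I(V;T)\le I(M_1;U)+H(T|U)$. Finally,
\begin{equation*}
H(T)+H(D|M_1,M_2)\le H(\bar T)\le n(L-1)R+\eta n/2,
\end{equation*}
and~\eqref{Eq:D} gives (d).
\end{IEEEproof}

We take $\eta=\delta^2/(12d)$ and fix a code as in Lemma~\ref{Lem:Relay}.

\subsubsection{A Large Set of View Sequences}

Write $h=H/(N\log p)$, and from now on normalise $\rho$ in the same way. By~\eqref{Eq:p}, $h(V)\le\delta$. For a vector made of three blocks in $\F_p^N$, a superscript $\circ$ denotes the first two blocks.

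For each sequence $v$ of positive probability, let $P_v$ have the law of $(E_1,F_1,F_1')$ given $V=v$. Let $\xi=(E_2,E_2',F_2,F_2')$, independent of $P_v$, and put
\begin{equation*}
Q_v=\big(E_2,\ F_2+\phi(v)E_2',\ F_2'+\psi(v)E_2\big).
\end{equation*}
The two nodes encode independently, so the law of $T$ given $V=v$ is that of $P_v+Q_v$. Averaging over $v$ and using (b), (d) and~\eqref{Eq:p}, we obtain
\begin{align}
\E\,h(P_v+Q_v)&\le h(T)\le2+\delta,\label{Eq:A1}\\
\E\,h(P_v^\circ)&=h(T_1,T_2|M_2,V)\ge2-\delta,\label{Eq:A2}\\
\E\,h(Q_v^\circ)&=h(T_1,T_2|M_1)\ge2-\delta.\label{Eq:A3}
\end{align}
The last line implies
\begin{equation}\label{Eq:E2}
h(E_2)\ge1-\delta .
\end{equation}

\begin{lemma}\label{Lem:Set}
There are a set $\set W\subseteq\set V^n$ and a random vector $P_*$ such that, for every $v\in\set W$, each of
\begin{equation*}
2-h(P_v^\circ),\qquad h(P_v+Q_v)-h(P_v^\circ),\qquad\rho(P_v,P_*)
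\end{equation*}
lies in $[0,78\delta]$. There is also a map $a\mapsto v(a)$ from $(\{0,1\}^d)^n$ to $\set W$ such that, for uniform $a$,
\begin{equation}\label{Eq:Tags}
\E\,\big|\{t:\tau(v_t(a))\ne a_t\}\big|\le\delta n .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\tilde V$ be a copy of $V$ that is conditionally independent of $V$ given $T$. Let $T_{v\tilde v}$ have the law of $T$ given $(V,\tilde V)=(v,\tilde v)$. This law is symmetric in $v$ and $\tilde v$. Expectations below are over the joint law of $(V,\tilde V)$. By~\eqref{Eq:A2},
\begin{equation*}
\E\,h(T_{v\tilde v})\ge h(T|V)-\delta\ge2-2\delta .
\end{equation*}
Let $P_v'$ be an independent copy of $P_v$. Concavity of entropy, followed by~\eqref{Eq:KV}, \eqref{Eq:A1} and~\eqref{Eq:A3}, gives
\begin{align*}
\E\,h(T_{v\tilde v}+P_v')&\le\E\,h(Q_v+P_v+P_v')\\
&\le\E\big[2h(Q_v+P_v)-h(Q_v)\big]\le2+3\delta .
\end{align*}
Hence $\E\rho(P_v,-T_{v\tilde v})\le5\delta$. By symmetry and the triangle inequality, $\E\rho(P_v,P_{\tilde v})\le10\delta$.

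Let $\Delta(v,\tilde v)$ be the sum of the three quantities in the lemma, with $P_{\tilde v}$ in place of $P_*$. Each is nonnegative, and $\E\Delta\le13\delta$. By (a) and (c),
\begin{equation*}
H(\tau(V)|\tilde V)\ge H(\tau(V))-I(V;T)\ge(d-2\eta)n .
\end{equation*}
Markov's inequality now gives a value $v^*$ with
\begin{equation*}
\E[\Delta|\tilde V=v^*]\le39\delta,\quad H(\tau(V)|\tilde V=v^*)\ge(d-6\eta)n .
\end{equation*}
Take $P_*=P_{v^*}$ and $\set W=\{v:\Delta(v,v^*)\le78\delta\}$. Given $\tilde V=v^*$, this set has probability $\omega\ge1/2$. Therefore
\begin{equation*}
(d-6\eta)n\le1+\omega\log|\tau(\set W)|+(1-\omega)dn,
\end{equation*}
and $\tau(\set W)$ has density at least $2^{-12\eta n-2}$ in $\{0,1\}^{dn}$. Let $v(a)$ be an element of $\set W$ whose tag sequence is nearest to $a$. By Lemma~\ref{Lem:Marton} the mean distance is at most $\sqrt{\delta^2n^2/2+dn}$, which is at most $\delta n$ for large $n$.
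\end{IEEEproof}

\subsubsection{Weights and Joint Types}

The next lemma is the main step. Weights are taken modulo $p$.

\begin{lemma}\label{Lem:Weight}
Let $v^1,\ldots,v^k\in\set W$, and let $c_1,\ldots,c_k$ be integers with sum zero. Put $J=\sum_i|c_i|$, $\bar\phi=\sum_ic_i\phi(v^i)$ and $\bar\psi=\sum_ic_i\psi(v^i)$. Then
\begin{equation*}
\wt(\bar\psi)\le\wt(\bar\phi)+O(J\delta N).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
The case $J=0$ is trivial. Otherwise, by repeating or deleting sequences, we may assume that $c_i=\pm1$ and $k=J$. Take $P_i\sim P_{v^i}$, independent of each other and of $\xi$, and form every $Q_{v^i}$ from the same $\xi$. Put
\begin{equation*}
\bar P=\sum_ic_iP_i,\qquad
\zeta=\sum_ic_iQ_{v^i}=(0,\ \bar\phi E_2',\ \bar\psi E_2).
\end{equation*}
The vectors $P_i+Q_{v^i}$ are conditionally independent given $\xi$. The normalised information that each carries about $\xi$ is $h(P_i+Q_{v^i})-h(P_i)=O(\delta)$, by Lemma~\ref{Lem:Set}. Their signed sum is $\bar P+\zeta$, so data processing gives
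\begin{equation*}
h(\bar P+\zeta)-h(\bar P)=O(J\delta).
\end{equation*}
Lemmas~\ref{Lem:Ruzsa} and~\ref{Lem:Set} give $h(P_*\pm P_i)\le h(P_*)+O(\delta)$ and $h(P_*)\le2+O(\delta)$. By~\eqref{Eq:KV}, $h(\bar P)\le h(P_*+\bar P)\le2+O(J\delta)$. Consequently
\begin{equation}\label{Eq:Upper}
h(\bar P+\zeta)\le2+O(J\delta).
\end{equation}

For a lower bound, apply the chain rule to the first two blocks and then to the third. Conditioning the third block on all of $\bar P$ and $\zeta^\circ$, we get
\begin{align*}
h(\bar P+\zeta)&\ge h(\bar P^\circ+\zeta^\circ)+h(\bar\psi E_2\,|\,\bar\phi E_2')\\
&\ge h(P_1^\circ)+h(\bar\psi E_2)-h(\bar\phi E_2').
\end{align*}
Here $h(P_1^\circ)\ge2-O(\delta)$ and $h(\bar\phi E_2')\le\wt(\bar\phi)/N$. By~\eqref{Eq:E2}, $h(\bar\psi E_2)\ge\wt(\bar\psi)/N-\delta$. Comparison with~\eqref{Eq:Upper} proves the lemma.
\end{IEEEproof}

Write $\phi_{g,t}(a)=\phi_g(v_t(a))$ and $\psi_{g,t}(a)=\psi_g(v_t(a))$.

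\begin{lemma}\label{Lem:Types}
Let $a^1,a^2,a^3$ each be uniform on $(\{0,1\}^d)^n$, with any joint law. For every $g\in\Lambda$ and every $f:\Sigma^3\to[-1,1]$,
\begin{multline*}
\E\sum_tf\big(\phi_{g,t}(a^1),\phi_{g,t}(a^2),\phi_{g,t}(a^3)\big)\\
=\E\sum_tf\big(\psi_{g,t}(a^1),\psi_{g,t}(a^2),\psi_{g,t}(a^3)\big)+O(\delta n).
\end{multline*}
\end{lemma}

\begin{IEEEproof}
Obtain $a^4$ from $a^1$ by flipping the first bit of every tag, and $a^5$ by flipping the second bit instead. Both are uniform. For $u\in\Sigma^5$, let $n_\phi(u)$ count the pairs $(g,t)$ with $(\phi_{g,t}(a^i))_{i=1}^5=u$, and define $n_\psi(u)$ likewise. Let $\beta$ count the pairs whose $\psi$-tuple has fewer than three distinct entries. Since $\psi_g(v)$ determines $\tau(v)$, the bound~\eqref{Eq:Tags} gives $\E\beta\le3\delta N$.

Fix $u$, and apply Lemma~\ref{Lem:Weight} to $v(a^1),\ldots,v(a^5)$ with coefficients $c^u$. The vector $\bar\phi$ has at least $n_\phi(u)$ zeros. By the choice of $c^u$ and $p$, a zero of $\bar\psi$ comes from a tuple in $\operatorname{span}(u,\mathbf1)$. If that tuple has three distinct entries, then it equals $u$, because ratios of differences are affine invariants and they identify triples in $\Sigma$. Thus $\bar\psi$ has at most $n_\psi(u)+\beta$ zeros, and
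\begin{equation*}
n_\phi(u)\le n_\psi(u)+\beta+O(\delta N).
\end{equation*}
Both counts sum to $N$ over $u$. Hence $\E\sum_u|n_\phi(u)-n_\psi(u)|=O(\delta n)$. Each element of $\Sigma$ records its generator, so the claim follows for each $g$ separately.
\end{IEEEproof}

\subsubsection{Permutations}

\begin{lemma}\label{Lem:Perm}
For each $g\in\Lambda$ there is a permutation $\pi_g$ of $[n]$, not depending on $a$, such that for uniform $a$
\begin{equation*}
\E\,\big|\{t:\phi_{g,t}(a)\ne\psi_{g,\pi_g(t)}(a)\}\big|=O(\delta n).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
We omit $g$ from the notation. For $u\in\Sigma$, let $\chi(u)=(-1)^x$, where $x$ is the first bit of the tag that $u$ assigns to $e$. By~\eqref{Eq:Tags}, $\chi(\psi_t(a))$ is the sign of the first bit of $a_t$, except at $\delta n$ times on average. Put $f_t(a)=\chi(\phi_t(a))$.

Apply Lemma~\ref{Lem:Types} to $\chi(u^1)\chi(u^2)$, with $a^2$ a $\kappa$-correlated copy of $a^1$. This gives
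\begin{equation*}
\sum_t\sum_j\kappa^j\mathsf W^j[f_t]=\kappa n+O(\delta n).
\end{equation*}
The choice $\kappa=0$ shows that $\sum_t\mathsf W^0[f_t]=O(\delta n)$. For $\kappa=1/2$ the inner sum is at most $\mathsf W^0[f_t]+\frac14+\frac14\mathsf W^1[f_t]$. It follows that $\sum_t(1-\mathsf W^1[f_t])=O(\delta n)$. By Lemma~\ref{Lem:FKN}, there is a map $\pi:[n]\to[n]$ such that $f_t(a)$ equals a fixed sign times the sign of a fixed bit of $a_{\pi(t)}$, except at $O(\delta n)$ times on average.

Now let $a^1$ and $a^2$ be independent, and let $\set I\subseteq[n]$ be any function of $a^1$. Obtain $a^3$ from $a^2$ by flipping all bits of the tags indexed by $\set I$. Then $a^3$ is uniform. Apart from $O(\delta n)$ times on average, $\chi(\phi_t(\cdot))$ differs at $a^2$ and $a^3$ exactly when $\pi(t)\in\set I$, and $\chi(\psi_t(\cdot))$ differs exactly when $t\in\set I$. For any $\gamma:\Sigma\to[0,1]$, apply Lemma~\ref{Lem:Types} to the product of $\gamma(u^1)$ and the indicator of $\chi(u^2)\ne\chi(u^3)$. We obtain
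\begin{equation*}
\E\sum_{t:\,\pi(t)\in\set I}\gamma(\phi_t(a^1))=\E\sum_{t\in\set I}\gamma(\psi_t(a^1))+O(\delta n).
\end{equation*}

First take $\gamma=1$ and let $\set I$ be the complement of the range of $\pi$. The left side is zero, so $|\set I|=O(\delta n)$. Thus $\pi$ becomes a permutation after $O(\delta n)$ of its values are changed.

Next fix $u\in\Sigma$, take $\set I=\{s:\psi_s(a^1)=u\}$, and let $\gamma$ be the indicator of $\Sigma\setminus\{u\}$. Now the sum on the right is zero. So, on average, only $O(\delta n)$ times $t$ have $\psi_{\pi(t)}(a^1)=u\ne\phi_t(a^1)$. Summing over $u$ completes the proof.
\end{IEEEproof}

\subsubsection{The Finite Action}

Let $g$ act on $[n]$ by $\pi_g$. Draw $a$ uniformly, and write $v=v(a)$. Call $s\in[n]$ \emph{consistent} if $\tau(v_s)=a_s$ and
\begin{equation}\label{Eq:Cons}
v_s(wg)=v_{gs}(w)\quad\text{for all }g\in\Lambda,\ w\in\set B_g .
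\end{equation}
Call $t$ \emph{regular} if every point of $\set Bt$ is consistent. By~\eqref{Eq:Tags} and Lemma~\ref{Lem:Perm}, the expected number of irregular points is $O(\delta n)$.

If $t$ is regular, then
\begin{equation}\label{Eq:Truth}
v_t(w)=v_{wt}(e)\quad\text{for all }w\in\set B .
\end{equation}
To see this, move the letters of the reduced word $w$ from the argument to the subscript one at a time, starting on the right. At the current point $s$, a letter $g$ is moved by~\eqref{Eq:Cons} at $s$, and a letter $g^{-1}$ is moved by~\eqref{Eq:Cons} at $g^{-1}s$. All words that occur lie in $\set B$, and all points lie in $\set Bt$.

Suppose in addition that $a_{wt}\ne a_t$ for every $w\in\set K$ with $wt\ne t$. For each $t$, this fails with probability at most $|\set K|2^{-d}\le\lambda/2$. By~\eqref{Eq:Truth}, for $w\in\set K$ we then have $v_t(w)=v_t(e)$ exactly when $wt=t$. Hence $t$ passes the test, by~\eqref{Eq:View}.

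Whether $t$ passes does not depend on $a$. The fraction of points that fail is therefore at most $\lambda/2+c\delta$, where $c$ is computable from the test and $\lambda$. Choose $\delta<\lambda/(2c)$. This determines $\sigma$, $p$ and $\eta$, and Lemma~\ref{Lem:Relay} supplies $\epsilon$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{Thm:Sep}}\label{App:Sep}

We add a mode of operation that is matched to a correlated source, in the manner of~\cite{CES}, and we show that independent messages cannot use it.

Start with the two-node network of Section~\ref{Sec:Con}, with $\delta$ and $\epsilon$ from Proposition~\ref{Prop:Conv}. Put $k=|\set A|$, so that $k\ge4$, and identify the set $\set A$ with $\{0,\ldots,k-1\}$. Add a disjoint copy of $\mathbb Z_{2k}$ to each input alphabet, and call these letters \emph{new}. If both inputs are old, the channel acts as before. If both are new and $x_2-x_1\in\{0,\ldots,k-1\}$, then $G=x_2-x_1$. In all other cases $G=0$. The coin $S$ is always output. Let $C'$ be the capacity of this enlarged network.

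Let $W_1$ be uniform on $\mathbb Z_{2k}$, and let $W_2-W_1$ be independent of $W_1$ and uniform on $\{0,\ldots,k-1\}$. Both conditional entropies equal $R$. The nodes exchange this source without error by sending it uncoded while the Relay broadcasts $G$. If the machine halts, then $C'=R$.

Suppose that it does not halt. For independent inputs to one channel use, put
\begin{equation*}
\Phi=2R-H(G|X_1,S)-H(G|X_2,S)\ge0 .
\end{equation*}
If $\Phi=0$, then no new letter has positive probability. Indeed, $G$ must be uniform given any input letter of positive probability. A new letter $x_1$ therefore forces each of $x_1+1,\ldots,x_1+k-1$ to have probability $1/k$ at Node~2. Likewise, a new letter $x_2$ forces each of $x_2-1,\ldots,x_2-k+1$ to have probability $1/k$ at Node~1. Alternating these two steps gives probability $1/k$ to all $2k$ new letters at Node~1, which is impossible.

The function $\Phi$ is computable and continuous on a product of simplices. Given a rational $\beta\in(0,1/4)$, we can therefore compute $\gamma>0$ such that $\Phi\ge\gamma$ whenever either node uses new letters with probability at least $\beta$.

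Consider a long code for the enlarged network with rate at least $R-\epsilon'$ and $P_{\rm e}\le\epsilon'$. The derivation of~\eqref{Eq:Full} still applies, so the time average of $\Phi$ is at most $4(R+1)\epsilon'$. Choose $\epsilon'\le\beta$ so that this is at most $\beta\gamma$. Each node then uses new letters at an expected fraction at most $2\beta$ of the times. Except with probability $4\sqrt\beta$, neither codeword has more than $\sqrt\beta\,n$ new letters.

We convert this code into one for the original network. Each node replaces its new letters by a fixed old letter. The nodes then take turns to describe the positions and values of their new letters to the Relay. They can do so at one bit per channel use without error, through $T_2$ with $E_2'=0$. The Relay reconstructs the output of the enlarged uplink and proceeds as before. The blocklength grows by a fraction at most $2H_{\rm b}(\sqrt\beta)+2\sqrt\beta\log(2k)+o(1)$, where $H_{\rm b}$ is the binary entropy function, and $P_{\rm e}$ grows by at most $4\sqrt\beta$.

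For a computably small $\beta$, the converted code has rate at least $R-\epsilon$ and $P_{\rm e}\le\epsilon$. Proposition~\ref{Prop:Conv} and Lemma~\ref{Lem:BCLV} exclude such codes at large blocklengths. Hence $C'\le R-\epsilon'$, with $\epsilon'>0$ computable.

Finally, choose $j\ge2$ with $j\epsilon'>R$. Output $j$ parallel copies of the enlarged network and $j-1$ independent copies of the source, so that $H_0=(j-1)R$. Uncoded transmission succeeds in either case. If the machine halts, then $C=jR>H_0$. Otherwise $C\le j(R-\epsilon')<H_0$. \hfill$\blacksquare$

\end{document}
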